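\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\lk}{lk}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\title{The Cylinder has Least Entropy among Nonflat\\
Orientable Lagrangian Shrinking Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

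\begin{document}
\maketitle
\vspace{-1.5em}
\begin{abstract}
We prove that the plane and the round cylinder are the only orientable
Lagrangian self-shrinkers in $\C^2$ whose entropy is below, or slightly
above, that of the cylinder. Nothing is assumed about genus, ends or
curvature. This settles the orientable Lagrangian case, for surfaces, of
a conjecture of Colding--Minicozzi \cite{CM20}. We also prove that every
closed orientable Lagrangian surface in $\C^2$ has entropy greater than
$\sqrt{2\pi/e}$, which is optimal. The main tools are the periods of the
Liouville form and the slice--Bennequin inequality.
\end{abstract}

\section{Introduction}

The entropy of a surface $\Sigma$ immersed in $\R^N$ is
\[
 \lambda(\Sigma)=\sup_{y\in\R^N,\ s>0}F_{y,s}(\Sigma),\qquad
 F_{y,s}(\Sigma)=\frac1{4\pi s}\int_\Sigma e^{-|x-y|^2/4s},
\]
with area counted with multiplicity \cite{CM12}. It does not increase
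along mean curvature flow, and so it limits the singularities that can
form. These are modelled on \emph{shrinkers}, by which we mean properly
immersed surfaces without boundary satisfying $H=-x^\perp/2$. A plane
has entropy $1$, a round sphere has entropy $4/e\approx1.47$, and a
round cylinder has entropy
\[
 \lambda_1=\sqrt{2\pi/e}\approx1.52 .
\]
In codimension one the lowest entropies are well understood.
Colding--Ilmanen--Minicozzi--White \cite{CIMW} showed that the sphere
minimizes entropy among closed shrinkers. Bernstein--Wang \cite{BW16}
and Zhu \cite{Zhu} extended this to all closed hypersurfaces.
Bernstein--Wang \cite{BW17} also proved that planes, spheres and
cylinders are the only shrinkers in $\R^3$ with entropy less than
$\lambda_1+\varepsilon$. Colding--Minicozzi \cite[Introduction]{CM20}
conjectured that, in dimensions at most four and in every codimension,
the only shrinkers with entropy less than $\lambda_1+\varepsilon$ are
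round generalized cylinders.

We prove this conjecture for orientable Lagrangian surfaces, and we find
the optimal entropy bound for closed surfaces in the same class.

\begin{theorem}\label{thm:gap}
There is $\delta>0$ with the following property. If $\Sigma$ is an
orientable Lagrangian shrinker in $\C^2$ and
$\lambda(\Sigma)<\lambda_1+\delta$, then $\Sigma$ is a plane or the
image of $S^1(\sqrt2)\times\R\subset\C\times\C$ under a unitary map.
\end{theorem}

\begin{theorem}\label{thm:closed}
Every closed orientable immersed Lagrangian surface $L$ in $\C^2$
satisfies
\[
 \lambda(L)>\sqrt{2\pi/e}.
\]
The constant is optimal, since
$\lambda(S^1(1)\times S^1(R))\to\sqrt{2\pi/e}$ as $R\to\infty$.
\end{theorem}

Theorem~\ref{thm:gap} gives the best density threshold for regularity
of the corresponding flow.

\begin{corollary}\label{cor:density}
Let a closed orientable Lagrangian surface in $\C^2$ move by mean
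curvature. At every singular point of the first singular time, the
Gaussian density is at least $\lambda_1$. If it is less than
$\lambda_1+\delta$, every tangent flow at that point is a round cylinder
of multiplicity one.
\end{corollary}

Both theorems depend on a topological statement that holds up to
entropy two. Cylindrical ends are defined in Section~\ref{sec:ends}.

\begin{theorem}\label{thm:two}
Let $\Sigma$ be a nonflat orientable Lagrangian shrinker in $\C^2$ with
$\lambda(\Sigma)<2$. Then $\Sigma$ is an embedded torus, or an embedded
annulus with two cylindrical ends. In the second case
$\lambda(\Sigma)\ge\lambda_1$, with equality only for the round
cylinder. In particular, no such $\Sigma$ has a conical end.
\end{theorem}

\begin{remark}\label{rem:scope}
Theorem~\ref{thm:two} fails without orientability. The M\"obius band
\[
 \bigl\{(\cosh r\,e^{2i\varphi},\ \sqrt2\sinh r\,e^{-i\varphi})\bigr\}
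\]
of Lee--Wang \cite{LeeWang} is a Lagrangian shrinker with a conical end.
Its entropy is
\[
 \frac{\sqrt2}4\int_\R(2+3\sinh^2r)\,e^{-(1+3\sinh^2r)/4}\,dr ,
\]
which is numerically about $1.65$. We do not decide whether
Theorems~\ref{thm:gap} and~\ref{thm:closed} hold for nonorientable
surfaces, and we do not prove the conjecture for surfaces that are not
Lagrangian. Our constant $\delta$ is not explicit.
\end{remark}

The closest results in higher codimension restrict the topology or
concern other quantities. S.~Wang \cite{SWang} proved that the round
sphere minimizes entropy among closed shrinkers of genus zero.
Bernstein--Ketover \cite{BK} obtained the lower bound $3/2$ for surfaces
in a nontrivial embedded cobordism class. Neither result applies to
tori, which are the only closed orientable Lagrangian surfaces that
embed in $\C^2$. For Lagrangian shrinkers, instability is established in
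\cite{LiZhang,ChenMa,Stability}. Lee--Yeon \cite{LeeYeon} showed that
the Clifford torus minimizes the unweighted area among closed oriented
examples. The arguments for hypersurfaces use the two sides of the
surface and deformations to mean convex flows, and these have no
counterpart in codimension two.

We replace them by two symplectic constraints. First, on a Lagrangian
shrinker the Maslov index of a loop determines its symplectic area. A
second shrinker therefore cannot appear inside the first at a smaller
scale. This bounds the curvature and shows that each end is conical or
cylindrical. Second, the conical ends determine a Legendrian link, whose
Thurston--Bennequin number is $-\chi(\Sigma)$. Entropy less than two
forces this link to bound disjoint minimal discs in hyperbolic space,
and the slice--Bennequin inequality then makes $\Sigma$ a disc. Closed
shrinkers are treated last, by a perturbation of their periods that
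prevents the flow from contracting to a point.

The combination of a two-stage blow-up with a computation of periods,
used in Lemma~\ref{lem:curvature}, is a technique of Xu--Zhou
\cite[Propositions~4.5 and~5.1]{XuZhou} for the K\"ahler--Ricci flow.
The evolution of periods along Lagrangian flows was used in
\cite{GSSZ,Neves}. The density estimate for minimal discs is due to
Ekholm--White--Wienholtz \cite{EWW} and, in hyperbolic space, to
Choe--Gulliver \cite{CG}. For the relation between entropy, the
conformal volume of Li--Yau \cite{LiYau} and hyperbolic minimal fillings,
see \cite{Bernstein,BK}.

Section~\ref{sec:geometry} collects facts on periods and on limits of
flows. Section~\ref{sec:links} proves the obstruction for Legendrian
links. Section~\ref{sec:ends} describes the ends of a shrinker and
proves Theorem~\ref{thm:two}. Section~\ref{sec:entropy} treats closed
surfaces and completes the remaining proofs.

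\section{Geometry of Lagrangian shrinkers}\label{sec:geometry}

Let $J$ be the complex structure of $\C^2$, and put
$\alpha=\frac12\langle Jx,dx\rangle$, so that
$d\alpha=\langle J\cdot,\cdot\rangle$. On an oriented Lagrangian
surface, $dz_1\wedge dz_2$ restricts to $e^{i\theta}$ times the area
form, and $H=J\nabla\theta$. For a loop $\gamma$ on the surface, set
\[
 a(\gamma)=\int_\gamma\alpha,\qquad
 \mu(\gamma)=\frac1{2\pi}\int_\gamma d\theta\in\Z .
\]
Both numbers depend only on the homology class of $\gamma$ and are
unchanged by translations. A dilation by $r$ multiplies $a$ by $r^2$ and
fixes $\mu$. Mean curvature flow preserves closed Lagrangian surfaces
\cite{Smoczyk}. Since $\iota_Hd\alpha=-d\theta$, the periods evolve by
\begin{equation}\label{eq:periods}
 a_t(\gamma)=a_0(\gamma)-2\pi t\,\mu(\gamma).
\end{equation}

We use the following standard facts about flows of bounded entropy.
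\begin{enumerate}[label=(F\arabic*)]
\item The ratio $\Theta(y,t;r)=F_{y,r^2}(M_{t-r^2})$ is nondecreasing in
$r$. It is constant only if the flow is self-similar about $(y,t)$
\cite{Huisken}. Its limit as $r\to0$ is the density $\Theta(y,t)$, which
is at least one at limit points of the flow.
\item A sequence of smooth proper flows with uniformly bounded entropy
subconverges to an integral Brakke flow. Tangent flows and blow-downs
are self-similar \cite{Ilmanen,White97}. Almost every time slice of the
limit has no boundary modulo two, and this property passes to varifold
limits with locally bounded first variation \cite{White09}.
\item If smooth flows converge to a Brakke flow having density one at
$(y,t)$, their curvatures are uniformly bounded in a backward parabolic
neighbourhood of $(y,t)$ \cite{White05}. Hence the convergence is smooth
wherever the limit is smooth with multiplicity one. Likewise, a smooth
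flow extends smoothly to each point of density one at its final time.
\end{enumerate}
Applying (F1) to $\sqrt{-t}\,\Sigma$ shows that
$\lambda(\Sigma)=F_{0,1}(\Sigma)$ for a shrinker. A surface with entropy
less than two is embedded. A shrinker with entropy less than two is also
connected, because each component contributes at least one to $F_{0,1}$.
For $\Lambda<2$, let $\cS_\Lambda$ be the set of nonempty orientable
Lagrangian shrinkers with entropy at most $\Lambda$.

\begin{lemma}\label{lem:periods}
Let $\Sigma\in\cS_\Lambda$. Every loop on $\Sigma$ satisfies
$a(\gamma)=2\pi\mu(\gamma)$. If $\Sigma$ is not a plane, some loop has
$\mu(\gamma)\ne0$.
\end{lemma}

\begin{proof}
The equation $J\nabla\theta=-x^\perp/2$ gives
$2\nabla\theta=Jx^\perp=(Jx)^T$. Thus $d\theta=\alpha$ on $\Sigma$.
The tangential divergence of the ambient field $Jx$ is zero, so
\[
 2\Delta\theta=\langle Jx,H\rangle=\langle x^T,\nabla\theta\rangle,
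 \qquad\text{that is,}\qquad
 \dv\bigl(e^{-|x|^2/4}\nabla\theta\bigr)=0 .
\]
Suppose $\mu\equiv0$, so that $\theta$ is real valued. Test this equation
with $\eta_R\arctan\theta$, where $\eta_R$ cuts off between the radii $R$
and $R+1$. As $|\nabla\theta|\le|x|/2$ and the area growth is quadratic,
letting $R\to\infty$ gives
\[
 \int_\Sigma\frac{|\nabla\theta|^2}{1+\theta^2}\,e^{-|x|^2/4}=0 .
\]
Hence $H=x^\perp=0$, and $\Sigma$ is a smooth cone, that is, a plane.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $M^i$ be smooth proper flows of orientable Lagrangian surfaces, with
uniformly bounded entropy. Suppose that they converge on $t<0$ to a
Brakke flow $M$ which is self-similar about $(0,0)$, and that
$0<\Theta_M(0,0)\le\Lambda<2$. Then $M_t=\sqrt{-t}\,\Sigma$ for some
$\Sigma\in\cS_\Lambda$, and the convergence is locally smooth with
multiplicity one.
\end{lemma}

\begin{proof}
The slice $M_{-1}$ is an integral varifold with $H=-x^\perp/2$ and with
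entropy at most $\Lambda$. Any tangent cone of $M_{-1}$ is a stationary
integral cone, has no boundary modulo two, and has density less than two
everywhere. Its link is a geodesic network in $S^3$ \cite{AA}. The
density bound gives multiplicity one and valence at most three, and the
boundary condition excludes valence three. The link is therefore a
disjoint union of great circles. The density at the vertex allows only
one circle.

By Allard's theorem \cite{Allard}, $M_{-1}$ is a smooth embedded surface
of multiplicity one. The convergence is smooth by (F3). Thus the limit
is Lagrangian, and its compact subdomains embed in the approximating
surfaces, so it is orientable.
\end{proof}

\section{Legendrian links of small entropy}\label{sec:links}

For a smooth link $K\subset S^3$, let $C(K)\subset\C^2$ be the cone over
$K$. If $K$ is oriented and Legendrian, $\tb(K)$ denotes the linking
number of $K$ with its push-off along the Reeb field $Jx$.

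\begin{theorem}\label{thm:slice}
Let $K\subset S^3$ be a smooth link with $k$ components and
$\lambda(C(K))<2$. Then its components bound disjoint smoothly embedded
discs in the four-ball. If $K$ is Legendrian, then $\tb(K)\le-k$ for
every orientation of $K$.
\end{theorem}

We regard $S^3$ as the ideal boundary of $\HH^4$. Each $p\in\HH^4$
defines a visual metric on $S^3$. Let $\ell(K)$ be the supremum over $p$
of the length of $K$ in these metrics.

\begin{lemma}\label{lem:conformal}
We have $\ell(K)\le2\pi\lambda(C(K))$.
\end{lemma}

\begin{proof}
In the ball model write $p=b\omega$, with $|\omega|=1$ and $0\le b<1$,
and put $c=2b/(1-b^2)$. At $q\in S^3$ the visual length element is the
round one multiplied by
\[
 \frac{1-b^2}{|q-b\omega|^2}
 =\frac1{\sqrt{1+c^2}-c\langle q,\omega\rangle}
 =\int_0^\infty\frac{r\,dr}{(1+|rq-c\omega|^2)^{3/2}} .
\]
The visual length of $K$ is therefore
\begin{align*}
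 \int_{C(K)}(1+|x-c\omega|^2)^{-3/2}
 &=\frac2{\sqrt\pi}\int_0^\infty\sigma^{1/2}e^{-\sigma}
       \Bigl(\int_{C(K)}e^{-\sigma|x-c\omega|^2}\Bigr)d\sigma\\
 &\le2\sqrt\pi\,\lambda(C(K))\int_0^\infty\sigma^{-1/2}e^{-\sigma}d\sigma
 =2\pi\lambda(C(K)).\qedhere
\end{align*}
\end{proof}

Now use the half-space model $\HH^4=\R^3\times(0,\infty)$, chosen so that
$K\subset\R^3$. The definition of $\ell(K)$ becomes
\begin{equation}\label{eq:poisson}
 \int_K\frac{2h\,|dq|}{|q-y|^2+h^2}\le\ell(K)
 \qquad(y\in\R^3,\ h>0).
\end{equation}
For a curve $\Gamma\subset\HH^4$ and $p\notin\Gamma$, let $v_p(\Gamma)$
be the length of its radial projection to the unit sphere of $T_p\HH^4$.
If $r$ is the distance from $p$ and $\phi$ is the angle between $\Gamma$
and $\nabla r$, then
\[
 v_p(\Gamma)=\int_\Gamma\frac{\sin\phi}{\sinh r}\,ds .
\]
Put $K_\varepsilon=K\times\{\varepsilon\}$.

\begin{lemma}\label{lem:visual}
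Suppose $\ell(K)<4\pi$. If $\varepsilon$ is sufficiently small, then
$v_p(K_\varepsilon)<4\pi$ for all $p=(y,h)$ with $h>\varepsilon$.
\end{lemma}

\begin{proof}
\emph{Points far above the curve.}
At $(q,\varepsilon)$ we have $ds=|dq|/\varepsilon$ and
\[
 \sinh r=\frac{d_-d_+}{2\varepsilon h},\qquad
 d_\pm^2=|q-y|^2+(h\pm\varepsilon)^2 .
\]
The Cauchy--Schwarz inequality and \eqref{eq:poisson} give
\begin{equation}\label{eq:visual}
 v_p(K_\varepsilon)\le\int_K\frac{2h\,|dq|}{d_-d_+}
 \le\frac{h\,\ell(K)}{\sqrt{h^2-\varepsilon^2}} .
\end{equation}
Fix $M$ so large that the right side is less than $4\pi$ whenever
$h\ge M\varepsilon$.

\step{Points at comparable height.}
Let $\varepsilon_i\to0$ and $p_i=(y_i,h_i)$, with
$\varepsilon_i<h_i\le M\varepsilon_i$. It suffices to prove that
$\limsup v_{p_i}(K_{\varepsilon_i})\le3\pi$. Translate $y_i$ to the
origin and dilate by $\varepsilon_i^{-1}$; these are hyperbolic
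isometries. Along a subsequence, $p_i\to p_\infty$. The curves now lie
at height one and converge locally smoothly to a Euclidean line or to
the empty set. Their lengths in $\{|q|\le\rho\}$ are at most $C\rho$,
with $C$ depending only on $K$. Fix a large $R$ and a small $\eta$, and
divide each curve into three parts.

On the part with $|q|\ge R$, the integrand in \eqref{eq:visual} is at
most $2M/|q|^2$. This part contributes at most $CM/R$.

On the part with $|q|\le R$ that lies outside the $\eta$-ball about
$p_\infty$, the radial projections converge smoothly. By Crofton's
formula, $v_p$ is $\pi$ times the mean number of intersections with
totally geodesic hypersurfaces through $p$. Such a hypersurface is a
Euclidean hemisphere or a vertical hyperplane, and almost every one
meets a given Euclidean line at most twice. The limiting contribution
is thus at most $2\pi$.

The remaining part is empty or is an arc of length $O(\eta)$ and bounded
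curvature. In normal coordinates at $p_i$, its total curvature is
$O(\eta)$. The number of zeros of a linear function on an arc exceeds
the number of its critical points by at most one. The mean number of
critical points is the total curvature divided by $\pi$. Crofton's
formula therefore bounds this contribution by $\pi+O(\eta)$.

Letting $R\to\infty$ and $\eta\to0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
By Lemma~\ref{lem:conformal}, $\ell(K)<4\pi$. Fix $\varepsilon$ as in
Lemma~\ref{lem:visual}.

\step{The minimal discs.}
Each component of $K_\varepsilon$ bounds a least-area disc in $\HH^4$
\cite{Morrey}. This disc is a conformal harmonic map which is smooth up
to the boundary \cite{HH} and maps the boundary circle homeomorphically
onto that component. Let $D$ be the disjoint union of the discs.

The function $u=-\log h$ has Hessian $g_{\HH^4}-du\otimes du$, so it is
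subharmonic on $D$ and is not constant on any disc. By the strong
maximum principle, the interior of $D$ is mapped into
$\{h>\varepsilon\}$. By Hopf's lemma, $D$ has no boundary branch points
and meets $\{h=\varepsilon\}$ transversely.

\step{Embeddedness.}
Let $p$ have height greater than $\varepsilon$, and let $N$ be the
number of its preimages in $D$, counted with branching multiplicity.
The field $X=\nabla r/\sinh r$ satisfies
\[
 \dv_DX=\frac{2\cosh r}{\sinh^2r}\bigl(1-|\nabla^Dr|^2\bigr)\ge0 .
\]
Apply the divergence theorem outside a small ball about $p$, and let
its radius tend to zero. With $\nu$ the outward conormal,
\[
 2\pi N\le\int_{K_\varepsilon}\frac{\langle\nabla r,\nu\rangle}{\sinh r}\,ds
 \le v_p(K_\varepsilon)<4\pi .
\]
Hence $N\le1$. The discs are embedded and pairwise disjoint in
$\{h\ge\varepsilon\}$, which is a closed four-ball with one boundary
point removed.

\step{The Thurston--Bennequin number.}
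The slice--Bennequin inequality \cite{Rudolph} states that
$\tb(K')\le-\chi(S)$ whenever a Legendrian knot $K'$ bounds a smooth
connected oriented surface $S$ in the four-ball. Thus each component of
$K$ has $\tb\le-1$. Distinct components have linking number zero,
because they bound disjoint discs. Therefore $\tb(K)\le-k$.
\end{proof}

The following computation is well known; compare \cite{Chantraine}.

\begin{lemma}\label{lem:euler}
Let $S$ be a compact oriented Lagrangian surface, properly embedded in a
closed ball of $\C^2$ and transverse to its boundary sphere. Let
$\partial S'$ be the push-off of $\partial S$ in the sphere determined
by the normal framing $J\nu$, where $\nu$ is the outward conormal. Then
\[
 \chi(S)=-\lk(\partial S,\partial S').
\]
In particular, $\chi(S)=0$ if $S$ is closed.
\end{lemma}

\begin{proof}
Extend $\nu$ to a tangent field $V$ with nondegenerate zeros, whose
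indices add up to $\chi(S)$. Orient the normal bundle so that
$TS\oplus NS$ has the complex orientation. Then $J:TS\to NS$ reverses
orientation. The push-off of $S$ along $JV$ therefore meets $S$
algebraically $-\chi(S)$ times. This intersection number equals the
linking number of the two boundaries.
\end{proof}

\section{Application to the ends of Lagrangian shrinkers}\label{sec:ends}

Fix $\Lambda<2$ throughout this section.

\subsection{Periods at smaller scales}

\begin{lemma}\label{lem:curvature}
There is $C=C(\Lambda)$ such that $|A|\le C$ on every
$\Sigma\in\cS_\Lambda$. Consequently the closed members of $\cS_\Lambda$
have uniformly bounded diameter.
\end{lemma}

\begin{proof}
Suppose that $x_i\in\Sigma_i\in\cS_\Lambda$ and $|A|(x_i)\to\infty$.
The flows
\[
 M^i_t=\sqrt{1-t}\,\Sigma_i-x_i,\qquad t<1,
\]
subconverge to a Brakke flow $M$ with entropy at most $\Lambda$. Its
density at $(0,0)$ is at least one, and by (F3) it is not equal to one.
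Take a tangent flow of $M$ at this point. A diagonal argument gives
$r_j\to0$ and indices $i(j)$ such that $r_j^{-1}M^{i(j)}_{r_j^2t}$
converges to that tangent flow. By Lemma~\ref{lem:smooth}, the surfaces
\[
 S_j=r_j^{-1}\Bigl(\sqrt{1+r_j^2}\,\Sigma_{i(j)}-x_{i(j)}\Bigr)
\]
converge locally smoothly to a nonflat $\Sigma'\in\cS_\Lambda$.

By Lemma~\ref{lem:periods}, there is a loop $\gamma$ on $\Sigma'$ with
$\mu(\gamma)\ne0$. Nearby loops $\gamma_j$ on $S_j$ satisfy
$\mu(\gamma_j)=\mu(\gamma)$ for large $j$, and $a(\gamma_j)\to a(\gamma)$.
But the same lemma, applied to $\Sigma_{i(j)}$, gives
\[
 |a(\gamma_j)|=2\pi|\mu(\gamma)|\,\frac{1+r_j^2}{r_j^2}\longrightarrow\infty .
\]
This contradiction proves the curvature bound. On a closed shrinker, a
point farthest from the origin satisfies $|x|=|x^\perp|=2|H|$, which
gives the diameter bound.
\end{proof}

\subsection{Limits at infinity}

\begin{lemma}\label{lem:infinity}
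Let $\Sigma\in\cS_\Lambda$, and let $x_i\in\C^2$ satisfy
$|x_i|\to\infty$ and $x_i/|x_i|\to e$. After passing to a subsequence,
the flows $\sqrt{-t}\,\Sigma-x_i$, $t<0$, converge locally smoothly with
multiplicity one. The limit is empty, or a static plane parallel to $e$,
or a round cylinder of radius $\sqrt{-2t}$. In the last case the axis is
parallel to $e$, and the cross-sections are parallel to the complex line
$(\C e)^\perp$.
\end{lemma}

\begin{proof}
\emph{The splitting.}
These flows have curvature at most $C/\sqrt{-t}$. They subconverge to a
smooth proper ancient flow $M$ with entropy at most $\Lambda$, which is
therefore embedded with multiplicity one. Assume that $M$ is nonempty.
By (F1), each component contributes at least one to the limit of
$F_{0,-t}(M_t)$ as $t\to-\infty$. Hence $M$ is connected.

On the $i$th flow, $H=(x+x_i)^\perp/2t$. The curvature bound shows that
$x_i^\perp$ is locally bounded, so $e$ is tangent to $M_t$ everywhere.
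Then $Je$ is normal, and $\langle x,Je\rangle$ is constant. Up to a
translation,
\[
 M_t=\gamma_t\times\R e,
\]
where $\gamma_t$ is a connected embedded ancient curve shortening flow
in $(\C e)^\perp$.

\step{The curve factor.}
By Lemma~\ref{lem:smooth}, a blow-down of $\gamma_t$ is a smooth properly
embedded shrinking curve. It is a line or a circle \cite{AL}. If it is a
line, all density ratios at points of the flow equal one, and $\gamma_t$
is a static line. If it is a circle, then $\gamma_t$ is closed and has
entropy at most $\lambda_1$. The maximal continuation of $\gamma_t$ ends
in a round point \cite{GH,Grayson}, where the density is $\lambda_1$.
Equality in (F1) shows that $\gamma_t$ is a round circle.

A cross-section of $M_t$ has $|\mu|=1$ and is a limit of loops on
translates of $\sqrt{-t}\,\Sigma$. By Lemma~\ref{lem:periods} it encloses
area $-2\pi t$, so its radius is $\sqrt{-2t}$.
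\end{proof}

Let $\Sigma\in\cS_\Lambda$ be noncompact. Since $|x^\perp|=2|H|$ is
bounded, $|x|$ has no critical points on $\Sigma\setminus B_\rho$ for
large $\rho$. This set is thus a finite union of annuli, foliated by the
level circles of $|x|$. By Lemma~\ref{lem:infinity} and connectedness,
on each annulus either $|A|\to0$ or $|A|\to1/\sqrt2$ at infinity. We call
the end \emph{conical} in the first case and \emph{cylindrical} in the
second.

\begin{proposition}\label{prop:ends}
Let $\Sigma\in\cS_\Lambda$ be noncompact.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $E$ be the union of the conical ends. As $R\to\infty$, the
surfaces $R^{-1}E$ converge smoothly on compact subsets of
$\C^2\setminus\{0\}$ to the cone over a smooth Legendrian link $K$. This
link has one component for each conical end, and
$\lambda(C(K))\le\Lambda$.
\item If $\Sigma$ has a cylindrical end, then
$\lambda(\Sigma)\ge\lambda_1$. Equality holds only if $\Sigma$ is a round
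cylinder.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Conical ends.}
For $y\ne0$, the surfaces $\sqrt{-t}\,E$ form a smooth proper flow in a
backward parabolic neighbourhood of $(y,0)$. Its tangent flows at this
point are limits of $\sqrt{-t}\,E-R_iy$ with $R_i\to\infty$. They have
zero curvature, so by Lemma~\ref{lem:infinity} they are empty or are
planes of multiplicity one. The density at $(y,0)$ is therefore zero or
one. By (F3), $\sqrt{-t}\,E$ converges smoothly away from the origin, as
$t\nearrow0$, to an embedded surface.

The limit is Lagrangian and invariant under dilations, so it is the cone
over a Legendrian link. The components of the link are the limits of the
rescaled level circles of the ends. The entropy bound follows from
Fatou's lemma.

\step{Cylindrical ends.}
Follow the gradient lines of $|x|$ on a cylindrical end, using $r=|x|$
as parameter. The direction $x/|x|$ moves with speed
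\[
 \frac{|x^\perp|}{|x^T|\,|x|}=O(r^{-2}).
\]
The level circles have bounded diameter, by Lemma~\ref{lem:infinity}.
Hence the end stays within bounded distance of a ray $\R_+e$, with
$|e|=1$.

The tangent flows of $\sqrt{-t}\,\Sigma$ at $(e,0)$ are limits of
$\sqrt{-t}\,\Sigma-R_ie$. They are nonempty and nonflat, so they are
round cylinders. Thus $\Theta(e,0)=\lambda_1$, and (F1) gives
$\lambda(\Sigma)\ge\lambda_1$. If equality holds, the flow is
self-similar about $(e,0)$ and coincides with its tangent flow there.
\end{proof}

\subsection{The topological type}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The surface $\Sigma$ is connected and embedded. If it is closed, it is a
torus by Lemma~\ref{lem:euler}. Otherwise let it have genus $g$, with $k$
conical ends and $l$ cylindrical ends.

Apply Lemma~\ref{lem:euler} to $\Sigma\cap\overline B_R$ for large $R$.
Along the boundary, $\nu-x/|x|\to0$ as $R\to\infty$. The framing $J\nu$
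is therefore homotopic to the Reeb framing $Jx$.

Consider the boundary circle on a cylindrical end. By
Lemma~\ref{lem:infinity}, it is close to a round circle of radius
$\sqrt2$ parallel to $(\C x)^\perp$. It lies in a ball of $\partial B_R$
that meets no other boundary component. The direction $Jx$ is almost
constant along this circle and is normal to its plane. Hence the circle
has linking number zero with its own push-off and with every other
component.

After dilation, the remaining boundary components converge smoothly to
the link $K$ of Proposition~\ref{prop:ends}. Consequently
\begin{equation}\label{eq:count}
 2-2g-k-l=\chi(\Sigma)=-\tb(K),
\end{equation}
where the right side is zero if $k=0$.

If $k\ge1$, Theorem~\ref{thm:slice} and \eqref{eq:count} give
$2g+2k+l\le2$. Then $k=1$ and $g=l=0$, so $\Sigma$ is simply connected.
By Lemma~\ref{lem:periods} it is a plane, contrary to assumption.
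Therefore $k=0$ and $l\ge1$, and \eqref{eq:count} forces $g=0$ and $l=2$.
The entropy statement is Proposition~\ref{prop:ends}(ii).
\end{proof}

\section{Blow-up analysis and the entropy bounds}\label{sec:entropy}

A closed connected orientable Lagrangian surface with entropy less than
two is a torus, by Lemma~\ref{lem:euler}. We call it \emph{nonmonotone}
if $a$ is not a constant multiple of $\mu$ on its first homology.

\begin{proposition}\label{prop:nonmonotone}
Let $L$ be a nonmonotone Lagrangian torus with $\lambda(L)<2$, and let
$T$ be the first singular time of its flow. Every tangent flow at a
singular point $(x,T)$ is generated by an annulus with two cylindrical
ends. In particular,
\[
 \lambda(L)\ge\Theta(x,T)\ge\lambda_1 .
\]
\end{proposition}

\begin{proof}
The time $T$ is finite, and (F3) provides points $(x,T)$ of density
greater than one. By Lemma~\ref{lem:smooth} and Theorem~\ref{thm:two},
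it suffices to exclude a compact tangent flow.

Suppose that $r_i^{-1}(L_{T-r_i^2}-x)$ converges to a torus $\Sigma$,
where $r_i\to0$. For large $i$, the convergence identifies $\Sigma$ with
all of $L$. By Lemma~\ref{lem:periods}, $\mu$ is not identically zero,
so its kernel in $H_1(L;\Z)\cong\Z^2$ has rank one. Put
$a_T=a_0-2\pi T\mu$. The classes with a prescribed value of $\mu$ form a
coset of that kernel. The values of $a_T$ on these classes therefore
form a discrete subset of $\R$.

Fix a loop $\gamma$ on $\Sigma$, and let $\gamma_i$ be the corresponding
loops on $L$. For large $i$ we have $\mu(\gamma_i)=\mu(\gamma)$, and
\eqref{eq:periods} gives
\[
 a_T(\gamma_i)=a_{T-r_i^2}(\gamma_i)-2\pi r_i^2\mu(\gamma)\longrightarrow0 .
\]
By discreteness, $a_T(\gamma_i)=0$ for large $i$. Applying this to a
basis of $H_1(\Sigma;\Z)$ shows that $a_T\equiv0$. Thus
$a_0=2\pi T\mu$, contrary to the hypothesis on $L$.
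\end{proof}

\begin{lemma}\label{lem:approx}
Every embedded Lagrangian torus $L$ is a smooth limit of nonmonotone
Lagrangian tori $L^j$ with $\limsup\lambda(L^j)\le\lambda(L)$.
\end{lemma}

\begin{proof}
In a Weinstein neighbourhood of $L$, the graph of a small closed one-form
$\sigma$ is Lagrangian. It has the same $\mu$ as $L$, and its class $a$
differs from that of $L$ by $\pm[\sigma]$. Since $H^1(L;\R)$ has
dimension two, arbitrarily small choices of $\sigma$ give nonmonotone
tori.

Consider any sequence $F_{y_j,s_j}(L^j)$. If $s_j\to0$, its limit
superior is at most one, because $L^j$ converges smoothly to an embedded
surface. If $s_j\to\infty$, or if $s_j$ is bounded and $|y_j|\to\infty$,
it tends to zero. In the remaining case a subsequence converges to some
$F_{y,s}(L)$. This proves the entropy bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
We may assume that $L$ is connected and that $\lambda(L)<2$. Then $L$ is
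an embedded torus, and Proposition~\ref{prop:nonmonotone} and
Lemma~\ref{lem:approx} give
\begin{equation}\label{eq:weak}
 \lambda(L)\ge\lambda_1 .
\end{equation}

\step{Reduction of equality to a shrinker.}
Suppose $\lambda(L)=\lambda_1$, and take a tangent flow at a singular
point of the flow of $L$. It is generated by an annulus or a torus. Its
entropy is at least $\lambda_1$, by Theorem~\ref{thm:two} in the first
case and by \eqref{eq:weak} in the second. Equality in (F1) follows.
After a translation and a dilation, $L$ is a shrinker, with flow
$\sqrt{1-t}\,L$.

\step{Closed shrinkers of large diameter.}
Choose $L^j\to L$ as in Lemma~\ref{lem:approx}, and let $(x_j,T_j)$ be a
singular point of the flow of $L^j$. For each $\eta>0$ and all large $j$,
continuous dependence gives $L^j_{1-\eta}\subset B_{C\sqrt\eta}$.
Comparison with shrinking spheres then shows that $T_j\to1$ and
$x_j\to0$. By Proposition~\ref{prop:nonmonotone} and (F1),
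\begin{equation}\label{eq:pinched}
 \lambda_1\le\Theta_{L^j}(x_j,T_j;r)\le\lambda(L^j)=\lambda_1+o(1)
 \qquad(0<r^2\le T_j).
\end{equation}

Consider the continuous functions
\[
 D_j(r)=r^{-1}\diam L^j_{T_j-r^2},\qquad0<r\le\tfrac12 .
\]
They converge to $\diam L$, uniformly on compact subsets of
$(0,\frac12]$. Each of them is unbounded near $r=0$, because the tangent
flows at $(x_j,T_j)$ are noncompact. Given $D>\diam L$, we can therefore
choose $r_j\to0$ with $D_j(r_j)=D$.

The flows $r_j^{-1}(L^j_{T_j+r_j^2t}-x_j)$ subconverge on $t<0$. By
\eqref{eq:pinched}, the density ratio of the limit at $(0,0)$ is
identically $\lambda_1$, so the limit is self-similar. By
Lemma~\ref{lem:smooth}, it is generated by some
$\Sigma^D\in\cS_{\lambda_1}$, and the convergence is smooth. The slices
at time $-1$ are connected and have diameter $D$. Hence $\Sigma^D$ is
closed and has diameter $D$. Since $D$ can be arbitrarily large, this
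contradicts Lemma~\ref{lem:curvature}. Thus \eqref{eq:weak} is strict.

\step{Optimality.}
For $L=S^1(1)\times S^1(R)$, the number $F_{y,s}(L)$ is the product of
the Gaussian lengths of the two circles at scale $s$. Each factor is at
most $\lambda_1$. If $s\ge R$, the first factor is at most
$2\pi/\sqrt{4\pi R}$. If $s\le R$, the second factor is the Gaussian
length at unit scale of a circle of radius at least $\sqrt R$, so it is
at most $1+o(1)$ as $R\to\infty$. Therefore
$\limsup_{R\to\infty}\lambda(L)\le\lambda_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Theorems~\ref{thm:two} and~\ref{thm:closed}, a nonflat orientable
Lagrangian shrinker has entropy at least $\lambda_1$, with equality only
for a round cylinder. If no $\delta$ exists, there are such shrinkers
$\Sigma_j$, none of them a round cylinder, with
$\lambda(\Sigma_j)\to\lambda_1$. Their flows subconverge to a
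self-similar Brakke flow of density $\lambda_1$. By
Lemma~\ref{lem:smooth}, $\Sigma_j$ converges locally smoothly with
multiplicity one to a member of $\cS_{\lambda_1}$ with entropy
$\lambda_1$. This limit is a round cylinder.

The rigidity theorem of Colding--Minicozzi \cite{CM20} provides
$R=R(N)$ with the following property. If a complete shrinker of finite
entropy in $\R^N$ is, inside $B_R$, a normal graph over a round shrinking
cylinder with $C^{2,\alpha}$ norm at most $R^{-1}$, then it is itself a
round cylinder. This applies to $\Sigma_j$ for large $j$ and gives a
contradiction.

Finally, a Lagrangian round cylinder with axis $\R e$ lies in
$(Je)^\perp$, so its circle lies in $(\C e)^\perp$. It is thus a unitary
image of $S^1(\sqrt2)\times\R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
We may assume $\lambda_1+\delta<2$. At a singular point of density less
than $\lambda_1+\delta$, Lemma~\ref{lem:smooth} shows that each tangent
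flow is generated by a smooth orientable Lagrangian shrinker of
multiplicity one. Its entropy equals the density, and it is nonflat by
(F3). By Theorem~\ref{thm:gap} it is a round cylinder, and the density
is $\lambda_1$.
\end{proof}

\end{document}
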